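\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise]{cleveref}

\newcommand{\mc}[1]{\mathcal{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\title{Odd Hadwiger's Conjecture holds half-integrally}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The conjecture of Gerards and Seymour that graphs with no odd $K_t$ minor are $(t-1)$-colorable is now known to be false. We show that it becomes true for every $t$, with the conjectured number of colors, once each vertex may be used by two branch sets. In particular, the conjecture holds for every graph obtained by duplicating all the vertices of another graph. By the same method, every graph with no odd $K_t$ minor has a coloring with $2t-2$ colors in which each monochromatic component is small and lies in the neighborhood of a vertex. For triangle-free graphs this coloring is proper.
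\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A graph $G$ has an \emph{odd $K_t$ minor} if the complete graph $K_t$ can be obtained from a subgraph $G'$ of $G$ by contracting the edges of a cut of $G'$. Gerards and Seymour (see \cite[Section 6.5]{JenToft95}) proposed the following strengthening of Hadwiger's Conjecture~\cite{Had43}.

\begin{conj}[Odd Hadwiger's Conjecture]\label{odd}
If $t\geq 1$ and a graph $G$ has no odd $K_t$ minor, then $\chi(G)\leq t-1$.
\end{conj}

Geelen, Gerards, Reed, Seymour and Vetta~\cite{GGRSV09} proved the bound $O(t\sqrt{\log t})$, which Norin and Song~\cite{NorSong19} lowered to $O(t(\log t)^{\beta})$ for every $\beta>1/4$. Steiner~\cite{Ste22} showed that every bound for graphs with no $K_t$ minor transfers to odd minors at the cost of a factor of two. The linear bound of Norin and Steiner~\cite{NorSte26}, and its explicit form due to Postle and Wood~\cite{PosWood26}, therefore show that $O(t)$ colors suffice.

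The number $t-1$, however, is wrong. K\"uhn, Sauermann, Steiner and Wigderson~\cite{KSSW25} constructed graphs with no odd $K_t$ minor and chromatic number at least $(3/2-o(1))t$. Hadwiger's Conjecture itself has since been disproved~\cite{OpenAI26}.

It is natural to ask how much of \cref{odd} survives. We show that it survives in full if the branch sets are allowed to overlap in pairs.

A \emph{marked tree} in $G$ is a pair $(T,Y)$, where $T$ is a subgraph of $G$ which is a tree, and $Y\neq\emptyset$ is one of the two classes of its bipartition. A family $(T_i,Y_i)_{i\in I}$ of marked trees is \emph{complete} if the sets $Y_i$ are pairwise disjoint and every two of them are joined by an edge of $G$. We call a complete family
\begin{itemize}
\item \emph{integral} if the trees $T_i$ are pairwise vertex-disjoint, and
\item \emph{half-integral} if the sets $V(T_i)-Y_i$ are pairwise disjoint.
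\end{itemize}
An integral complete family of $t$ marked trees gives an odd $K_t$ minor. Indeed, let $G'$ consist of the trees and of one edge between every two sets $Y_i$. The edges of the trees are exactly the edges of $G'$ with one end in $\bigcup_i Y_i$, so they form a cut. In a half-integral family each vertex belongs to at most two trees, at most once on the marked side and at most once on the unmarked side.

\begin{thm}\label{t:half}
For every integer $t\geq 1$, every graph $G$ with $\chi(G)\geq t$ contains a half-integral complete family of $t$ marked trees.
\end{thm}

By~\cite{KSSW25}, ``half-integral'' cannot be replaced by ``integral'' for large $t$. On the other hand, \cref{t:half} yields a genuine odd minor whenever substitutes are available for the unmarked vertices.

\begin{cor}\label{c:shadow}
Let $H$ be a subgraph of a graph $G$. Suppose that there are distinct vertices $v'\in V(G)-V(H)$, one for each $v\in V(H)$, such that $N_H(v)\subseteq N_G(v')$. Then $G$ has an odd $K_{\chi(H)}$ minor.
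\end{cor}

For example, let $G$ be obtained from an arbitrary graph $H$ by replacing each vertex by two non-adjacent copies, and each edge by the four edges between the copies of its ends. Then $\chi(G)=\chi(H)$, so $G$ satisfies \cref{odd}. Similarly, the Mycielskian $G$ of an arbitrary graph has an odd $K_{\chi(G)-1}$ minor.

Our second result assumes only that there is no odd $K_t$ minor. Two relaxations of coloring are known to need only about $2t$ colors under this assumption. Kawarabayashi and Reed~\cite{KawReed08}, extending the theorem of Reed and Seymour~\cite{ReeSey98}, proved that the fractional chromatic number is at most $2t$. Steiner~\cite{Ste23}, building on work of van den Heuvel and Wood~\cite{HeuWood18}, found a coloring with $2t-2$ colors whose monochromatic components have at most $\lceil (t-2)/2\rceil$ vertices. We allow somewhat larger components, but we control where they lie.

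\begin{thm}\label{t:local}
Let $t\geq 3$ be an integer, and let $G$ be a graph with no odd $K_t$ minor. Then $V(G)$ can be colored with $2t-2$ colors so that every monochromatic component with more than one vertex has at most $t-2$ vertices and is contained in the neighborhood of a vertex.
\end{thm}

Every monochromatic edge of such a coloring lies in a triangle. Thus we have the following.

\begin{cor}\label{c:triangle}
For every integer $t\geq 3$, every triangle-free graph with no odd $K_t$ minor is $(2t-2)$-colorable.
\end{cor}

These results fall short of settling the main question. We do not determine the best constant $c$ such that $(c+o(1))t$ colors properly color every graph with no odd $K_t$ minor, and we do not prove the bound of \cref{c:triangle} in the presence of triangles.

Our method descends from that of Reed and Seymour~\cite{ReeSey98}. The idea of growing pairwise adjacent connected sets is theirs, as is the alternative between a path with an even number of vertices and a bipartite connected set. Their argument adds such a path to one of two branch sets and gives up half of its weight. We add the path to both branch sets, which lets us color all of it. For \cref{t:local} we maintain two separate clique models, and two branch sets may share vertices only if they belong to different models.

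\subsubsection*{Notation}

We write $\chi(G)$ for the chromatic number of $G$, $G[X]$ for the subgraph induced by $X\subseteq V(G)$, and $[n]$ for $\{1,\ldots,n\}$. A set $X$ is \emph{connected} if $G[X]$ is connected; in particular, it is non-empty. A \emph{monochromatic component} of a coloring is a component of the subgraph induced by a color class. The \emph{length} of a path is its number of edges.

Let $A$ and $B$ be sets of vertices of a graph. An \emph{$(A,B)$-link} is an induced path whose first vertex is its only vertex in $A$, and whose last vertex is its only vertex in $B$. A vertex of $A\cap B$ is a link on its own. A link is \emph{even} if it has an even number of \emph{vertices}. Note that there is no even $(A,A)$-link.

If $X$ is connected and $r\in X$, then the \emph{levels} of $(X,r)$ are the sets $L_0,L_1,\ldots$, where $L_d$ consists of the vertices at distance $d$ from $r$ in $G[X]$. The level $L_d$ is \emph{even} or \emph{odd} according to the parity of $d$.

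\section{Proofs of Theorems~\ref{t:half} and~\ref{t:local}}\label{s:main}

Both theorems rest on the following lemma, whose proof is deferred to \cref{s:levels}. Families of sets are indexed, so they may have repeated members.

\begin{lem}\label{l:levels}
Let $H$ be a connected graph, and let $\mc{A}$ and $\mc{B}$ be non-empty finite families of non-empty subsets of $V(H)$. Suppose that there is no even $(A,B)$-link with $A\in\mc{A}$ and $B\in\mc{B}$. Then, possibly after exchanging $\mc{A}$ and $\mc{B}$, there exist $B\in\mc{B}$, a connected set $X\subseteq V(H)$ and a vertex $r$ such that $X\cap B=\{r\}$ and the levels $L_0,L_1,\ldots$ of $(X,r)$ satisfy the following.
\begin{enumerate}
\item[(i)] Every member of $\mc{A}$ meets an even level.
\item[(ii)] For every $d\geq 1$ we have $|L_d|\leq|\mc{A}|$, and the vertices of each component of $H[L_d]$ have a common neighbor in $L_{d-1}$.
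\item[(iii)] If some level is not independent, then there is an even $(A,A')$-link for some $A,A'\in\mc{A}$.
\end{enumerate}
\end{lem}

We first describe how marked trees are enlarged. Let $C\subseteq V(G)$, and let $(T_i,Y_i)_{i\in I}$ be a family of marked trees disjoint from $C$. Throughout this section $N_i$ denotes the set of vertices of $C$ with a neighbor in $Y_i$. Let $S$ be a tree in $G[C]$ containing a vertex $r\in N_i$. To \emph{attach $S$ to $T_i$ at $r$}, we add $S$ and one edge from $r$ to $Y_i$ to the tree $T_i$, and we add to $Y_i$ the vertices at odd distance from $r$ in $S$. The result is again a marked tree.

We use three operations. Each colors a non-empty set $W\subseteq C$ and modifies at most two marked trees. Indices of marked trees also serve as colors.

\medskip
\noindent\textbf{Starting a tree.} Take a vertex $v\in C$ and an index $x\notin I$. Let $W=\{v\}$, color $v$ with $x$, and let $T_x$ be the one-vertex tree on $v$, with $Y_x=\{v\}$.

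\medskip
\noindent\textbf{Sharing a link.} Take an even $(N_i,N_j)$-link $P=p_1p_2\ldots p_{2m}$ in $G[C]$, and let $W=V(P)$. Attach $P$ to $T_i$ at $p_1$, and attach $P$ to $T_j$ at $p_{2m}$. Color $p_2,p_4,\ldots,p_{2m}$ with $i$, and color $p_1,p_3,\ldots,p_{2m-1}$ with $j$.

\medskip
\noindent\textbf{Sharing a tree.} Take a connected set $X\subseteq C$ with $X\cap N_j=\{r\}$ for some $j\in I$, and an index $x\notin I$. Let $W=X$, and let $S$ be a breadth-first spanning tree of $G[X]$ rooted at $r$. Let $T_x=S$, let $Y_x$ be the union of the even levels of $(X,r)$, and attach $S$ to $T_j$ at $r$. Color the even levels with $x$ and the odd levels with $j$.

\medskip
The following properties are immediate from these descriptions.
\begin{enumerate}
\item[(a)] For $i\in I$, no vertex of $W\cap N_i$ receives the color $i$.
\item[(b)] A vertex of $W$ which receives a color $i$ belongs to the new set $Y_i$, and to no other marked set. It lies on the unmarked side of at most one tree.
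\item[(c)] The coloring of $G[W]$ is proper in the first two operations. In the third, each monochromatic component of $G[W]$ is a component of the subgraph induced by a level.
\end{enumerate}

\cref{t:half} follows from the next lemma.

\begin{lem}\label{l:half}
Let $t\geq 2$, and let $G$ be a graph with no half-integral complete family of $t$ marked trees. Let $C\subseteq V(G)$ be connected, let $I\subseteq[t-1]$, and let $(T_i,Y_i)_{i\in I}$ be a half-integral complete family disjoint from $C$. Then $G[C]$ has a proper coloring with colors in $[t-1]$ such that, for each $i\in I$, no vertex of $N_i$ has color $i$.
\end{lem}

\begin{proof}
We use induction on $|C|$. An index $i$ with $N_i=\emptyset$ imposes no condition, so we discard such indices from $I$. We now perform one operation.

If $I=\emptyset$, we start a tree with index $1$. If there is an even $(N_i,N_j)$-link in $G[C]$ for some $i,j\in I$, we share it.

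In the remaining case we apply \cref{l:levels} to $G[C]$, with both $\mc{A}$ and $\mc{B}$ equal to $(N_i)_{i\in I}$. We obtain $j\in I$ and a pair $(X,r)$ with $X\cap N_j=\{r\}$. Let $S$ be a breadth-first spanning tree of $G[X]$ rooted at $r$, and let $Y$ be the union of the even levels. By (i), $Y$ meets every $N_i$. Hence adding $(S,Y)$ to the family gives a half-integral complete family of $|I|+1$ marked trees. It follows that $|I|\leq t-2$, so there is an index $x\in[t-1]-I$. We share the tree on $X$, using the index $x$. By (iii), every level is independent.

In each case we have properly colored a non-empty set $W\subseteq C$, by (c). The modified family is complete, and by (b) it is half-integral. It is disjoint from $C-W$. Apply the induction hypothesis to this family and to the vertex set of each component of $G[C-W]$.

The resulting coloring of $G[C]$ is proper, because a vertex of $W$ with color $i$ lies in the new set $Y_i$, and so its neighbors in $C-W$ avoid the color $i$. Finally, let $i\in I$. The vertices of $N_i\cap W$ avoid the color $i$ by (a). The vertices of $N_i-W$ avoid it by induction, as $Y_i$ has not lost any vertex.
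\end{proof}

\begin{proof}[Proof of \cref{t:half}]
The case $t=1$ is trivial. Suppose that $t\geq 2$ and that $G$ has no half-integral complete family of $t$ marked trees. Applying \cref{l:half} to each component of $G$, with $I=\emptyset$, gives $\chi(G)\leq t-1$.
\end{proof}

\begin{proof}[Proof of \cref{c:shadow}]
Let $t=\chi(H)$, and let $(T_i,Y_i)_{i\in[t]}$ be a half-integral complete family in $H$, given by \cref{t:half}. In each tree $T_i$ replace every vertex $v\in V(T_i)-Y_i$ by $v'$. All the neighbors of $v$ in $T_i$ belong to $Y_i$ and are adjacent to $v'$, so we obtain a marked tree in $G$ with the same marked set $Y_i$. The sets $Y_i$ are pairwise disjoint subsets of $V(H)$, and the new unmarked sides are pairwise disjoint subsets of $V(G)-V(H)$. Thus the new family is complete and integral.
\end{proof}

We turn to \cref{t:local}. Fix $t\geq 3$ and disjoint sets $K^1$ and $K^2$ of $t-1$ colors each. Call a coloring of a subgraph of $G$ \emph{good} if it uses colors from $K^1\cup K^2$, and every monochromatic component with more than one vertex has at most $t-2$ vertices and is contained in the neighborhood of a vertex.

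\begin{lem}\label{l:two}
Let $G$ be a graph with no odd $K_t$ minor, and let $C\subseteq V(G)$ be connected. For $a\in\{1,2\}$, let $I^a\subseteq K^a$, and let $\mc{T}^a=(T_i,Y_i)_{i\in I^a}$ be an integral complete family disjoint from $C$. Then $G[C]$ has a good coloring such that, for each $i\in I^1\cup I^2$, no vertex of $N_i$ has color $i$.
\end{lem}

Note that the trees of $\mc{T}^1$ may intersect the trees of $\mc{T}^2$ arbitrarily.

\begin{proof}
We again use induction on $|C|$, and discard the indices $i$ with $N_i=\emptyset$.

If $I^a=\emptyset$ for some $a$, we start a tree in $\mc{T}^a$, with an index in $K^a$. If there is an even $(N_i,N_j)$-link in $G[C]$ with $i\in I^1$ and $j\in I^2$, we share it.

In the remaining case we apply \cref{l:levels} to $G[C]$ and the families $(N_i)_{i\in I^1}$ and $(N_j)_{j\in I^2}$. By symmetry we may assume that its conclusion holds with the first family in the role of $\mc{A}$. We obtain $j\in I^2$ and a pair $(X,r)$ with $X\cap N_j=\{r\}$. Let $S$ be a breadth-first spanning tree of $G[X]$ rooted at $r$, and let $Y$ be the union of the even levels. By (i), adding $(S,Y)$ to $\mc{T}^1$ gives an integral complete family. As $G$ has no odd $K_t$ minor, $|I^1|\leq t-2$. Choose $x\in K^1-I^1$, and share the tree on $X$, placing $(T_x,Y_x)$ in $\mc{T}^1$. By (c) and (ii), the coloring of $G[X]$ is good.

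In each case we have a good coloring of $G[W]$ for a non-empty set $W\subseteq C$. The vertices of $W$ have been added to at most one tree of $\mc{T}^1$ and to at most one tree of $\mc{T}^2$. Hence both families remain integral and complete, and both are disjoint from $C-W$. Apply the induction hypothesis to the vertex set of each component of $G[C-W]$.

By (b), no edge between $W$ and $C-W$ is monochromatic. Thus each monochromatic component of $G[C]$ lies in $W$ or in a component of $G[C-W]$, and the coloring of $G[C]$ is good. The condition on the sets $N_i$ holds on $W$ by (a), and on $C-W$ by induction.
\end{proof}

\begin{proof}[Proof of \cref{t:local}]
Apply \cref{l:two} to each component of $G$, with $I^1=I^2=\emptyset$.
\end{proof}

\section{Proof of Lemma~\ref{l:levels}}\label{s:levels}

We begin by deciding which of the two families plays the role of $\mc{A}$.

\begin{lem}\label{l:root}
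Let $H$ be a connected graph, and let $\mc{A}$ and $\mc{B}$ be non-empty finite families of non-empty subsets of $V(H)$. Then, possibly after exchanging $\mc{A}$ and $\mc{B}$, there exist $B\in\mc{B}$ and a connected set which meets every member of $\mc{A}$ and has exactly one vertex in $B$.
\end{lem}

\begin{proof}
Consider the connected sets which meet every member of $\mc{A}$ or meet every member of $\mc{B}$. The set $V(H)$ is one of them. Let $Z$ be minimal among them. By symmetry we may assume that $Z$ meets every member of $\mc{A}$.

If $Z$ is disjoint from some $B\in\mc{B}$, then the union of $Z$ and the vertex set of a shortest path from $B$ to $Z$ is as required. Suppose then that $Z$ meets every member of $\mc{B}$. If $|Z|=1$, we are done. Otherwise choose $r\in Z$ such that $Z-\{r\}$ is connected. By the minimality of $Z$, some $B\in\mc{B}$ is disjoint from $Z-\{r\}$, and so $Z\cap B=\{r\}$.
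\end{proof}

\begin{proof}[Proof of \cref{l:levels}]
Let $B\in\mc{B}$ and a connected set $Z$ be given by \cref{l:root}, and let $Z\cap B=\{r\}$. Choose $X\subseteq Z$ minimal such that $X$ is connected, contains $r$, and meets every member of $\mc{A}$. Then $X\cap B=\{r\}$. All paths and distances below are taken in $H[X]$. An induced path of $H[X]$ is also an induced path of $H$.

For $A\in\mc{A}$, a shortest path from $r$ to $A\cap X$ is the reverse of an $(A,B)$-link. It is not an even link, so its length is even. This proves (i).

For $v\in X-\{r\}$, let $D(v)$ be the set of vertices $w\in X$ such that every path from $r$ to $w$ contains $v$. Then $v\in D(v)$, $r\notin D(v)$, and
\begin{equation}\label{e:sep}
\text{no vertex of $D(v)-\{v\}$ has a neighbor in $X-D(v)$.}
\end{equation}
A shortest path starting at $r$ contains at most one vertex of each level. Therefore
\begin{equation}\label{e:disj}
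\text{$D(v)\cap D(v')=\emptyset$ whenever $v$ and $v'$ are distinct vertices of the same level.}
\end{equation}

Let $z(v)$ be a vertex of $D(v)$ farthest from $r$. Any vertex separated from $r$ by $z(v)$ would be a vertex of $D(v)$ still farther from $r$. Hence $X-\{z(v)\}$ is connected. By the minimality of $X$, there is $A(v)\in\mc{A}$ with
\begin{equation}\label{e:private}
A(v)\cap X=\{z(v)\}.
\end{equation}
A shortest path from $r$ to $z(v)$ passes through $v$. Let $Q(v)$ be its subpath from $v$ to $z(v)$. Then $Q(v)$ is induced, and $V(Q(v))\subseteq D(v)$ by~\eqref{e:sep}. We claim the following.

\medskip
\noindent($*$) \emph{For every $v\in X-\{r\}$, the length of each induced path from $r$ to $v$ has the same parity as the length of $Q(v)$.}
\medskip

Let $R$ be an induced path from $r$ to $v$. By the definition of $D(v)$, the only vertex of $R$ in $D(v)$ is $v$. By~\eqref{e:sep}, $R\cup Q(v)$ is an induced path from $r$ to $z(v)$. By~\eqref{e:private}, it is the reverse of an $(A(v),B)$-link, so its length is even. This proves ($*$).

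\medskip
We next prove (ii). Let $d\geq 1$. By~\eqref{e:disj} and~\eqref{e:private}, the sets $A(v)$ for $v\in L_d$ are distinct, and so $|L_d|\leq|\mc{A}|$.

Let $v,v'\in L_d$ be adjacent, and let $q\in L_{d-1}$ be a neighbor of $v$. Suppose that $q$ is not adjacent to $v'$. Then a shortest path from $r$ to $q$, followed by $v$ and then $v'$, is an induced path of length $d+1$. A shortest path from $r$ to $v'$ is induced and has length $d$. This contradicts ($*$). Thus adjacent vertices of $L_d$ have the same neighbors in $L_{d-1}$. Every vertex of $L_d$ has at least one such neighbor, and (ii) follows.

For (iii), let $v,v'\in L_d$ be adjacent. Then $d\geq 1$. By~\eqref{e:sep} and~\eqref{e:disj}, the paths $Q(v)$ and $Q(v')$, together with the edge $vv'$, form an induced path $P$ from $z(v)$ to $z(v')$. By~\eqref{e:private}, $P$ is an $(A(v),A(v'))$-link. By ($*$), the lengths of $Q(v)$ and $Q(v')$ both have the parity of $d$. Hence $P$ has odd length, that is, $P$ is an even link. This completes the proof of \cref{l:levels}.
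\end{proof}

\end{document}
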